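\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\L{\mathcal L}
\def\J{\mathcal J}
\def\RR{\mathcal R}
\def\K{\mathcal K}

\begin{document}

\title{Short proofs on local embeddability and local wrappability of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kudryavtsev proved that a $\J$-trivial semigroup can be locally embeddable into finite semigroups without being locally embeddable into finite $\J$-trivial ones, and that it can be locally wrapped by finite semigroups without being locally embeddable into them. We give short, self-contained proofs of both results, using new finitely presented examples. Two weight functions take the place of the original case analyses and rewriting systems. The accompanying positive results for completely simple and Clifford semigroups are proved as well.

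\medskip
\noindent Keywords: finite semigroups, local embeddability, local wrappability, $\J$-trivial semigroups
\end{abstract}

\section*{Introduction}

One way to compare an infinite algebraic structure with finite ones is to ask whether each finite piece of its multiplication table occurs in a finite structure. This property is called local embeddability into finite structures (LEF). It was related to residual finiteness and the word problem by Evans \cite{Ev}, developed for groups by Vershik and Gordon \cite{GV}, and treated model-theoretically by Belegradek \cite{Bel}. Kudryavtsev studied it for semigroups in \cite{K23,K24}. The second of these papers introduces the weaker property of being locally wrapped by finite semigroups (LWF), and asks whether the two properties differ.

That question was answered in \cite{K25}, whose main results are the following.
\begin{enumerate}[(A)]
\item An LEF completely simple (respectively, Clifford) semigroup is locally embeddable into finite completely simple (respectively, Clifford) semigroups.
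\item There is a finitely presented $\J$-trivial semigroup which is residually finite, and hence LEF, but is not locally embeddable into finite $\J$-trivial, $\L$-trivial or $\RR$-trivial semigroups.
\item There is a finitely presented $\J$-trivial semigroup which is LWF but not LEF. It can be chosen so that no element is a proper factor of itself.
\end{enumerate}
The proof of (B) in \cite{K25} uses two rewriting systems, whose confluence is checked in several pages of tables. For (C), the failure of LEF and the $\J$-triviality rest on case analyses of derivations, and LWF is obtained from a criterion involving auxiliary semigroups and pre-accurate words.

Our purpose is to prove (A)--(C) more simply. For (B) and (C) we replace the examples of \cite{K25} by new ones, both built on the relations
$$ab=ba,\qquad bx=ax,\qquad xb=xa^k,$$
with $k=3$ and $k=2$ respectively. At each end of a word only one of the last two relations can act, so each end has a conserved positive weight. This gives $\J$-triviality at once. Between two letters $x$ both relations act, and there $a^k$ becomes equal to $a$. This lets us place a group of order two, or the bicyclic monoid, between the two letters.

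Several ideas come from \cite{K25}: using a marker letter $x$ with one-sided relations, counting letters before the first and after the last marker, imposing periodicity to get finite quotients, and wrapping by a nilpotent semigroup of exponential depth. The new ingredients are the presentations, for which all the weights are positive, and an explicit formula for the wrapping map. No result of \cite{K25} is used.

Section 1 contains the definitions and one standard lemma. Statements (A) and (B) are proved in Section 2, and (C) in Section 3.

\section{Preliminaries}

Maps between semigroups are written on the right. We write $X^+$ and $X^*$ for the sets of non-empty words and of all words over $X$, and $|w|$ for the length of a word $w$.

\begin{definition}\label{def_lef}
An {\em approximating pair} for a finite subset $H$ of a semigroup $T$ consists of a finite semigroup $F$ and an injection $f:H\to F$ with $(st)f=(sf)(tf)$ whenever $s,t,st\in H$. Given a class $\K$ of finite semigroups, $T$ is {\em locally embeddable into $\K$} if every finite subset has an approximating pair with $F\in\K$. We call $T$ {\em LEF} if this holds for the class of all finite semigroups.
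\end{definition}

\begin{definition}[\cite{K24}]\label{def_lwf}
A semigroup $T$ is {\em LWF} if for every finite $H\subseteq T$ there are a finite semigroup $D$ and a map $d:D\to T$ such that $H\subseteq Dd$, and $(uv)d=(ud)(vd)$ whenever $ud,vd\in H$.
\end{definition}

For finitely presented semigroups, approximating pairs give rise to homomorphisms. The argument is standard; see \cite{Ev,GV}.

\begin{lemma}\label{lem_fp}
Suppose that a finitely presented semigroup $T$ is locally embeddable into $\K$. Then any two distinct elements of $T$ are separated by a homomorphism into a member of $\K$.
\end{lemma}
\begin{proof}
Fix a finite presentation on a set $X$, write $\overline w$ for the element represented by $w\in X^+$, and let $\overline u\neq\overline v$. Let $W$ consist of the letters and of all non-empty prefixes of $u$, of $v$ and of the sides of the relations. Take an approximating pair $(F,f)$ for $\{\overline w\mid w\in W\}$ with $F\in\K$, and extend $y\mapsto\overline yf$, $y\in X$, to a homomorphism $\phi:X^+\to F$. By induction on length, $w\phi=\overline wf$ for all $w\in W$. Hence $\phi$ respects the relations and $u\phi\ne v\phi$.
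\end{proof}

Recall that $s,t\in T$ are $\L$-, $\RR$- or $\J$-related if they generate the same left, right or two-sided ideal, respectively. The semigroup is {\em $\J$-trivial} if $\J$-related elements are equal, and likewise for $\L$ and $\RR$. Our examples satisfy a stronger condition.

\begin{definition}
We call $s$ a {\em proper factor} of $t$ if $t\in Ts\cup sT\cup TsT$. We say that $T$ is {\em strongly $\J$-trivial} if no element is a proper factor of itself.
\end{definition}

Being a proper factor is a transitive relation, and two distinct $\J$-related elements are proper factors of each other. So a strongly $\J$-trivial semigroup is $\J$-trivial.

A finite semigroup is {\em aperiodic} if each element $y$ satisfies $y^n=y^{n+1}$ for some $n\geq 1$. In any finite semigroup, $y^n$ and $y^{n+1}$ are $\L$-, $\RR$- and $\J$-related for large $n$. Thus finite $\L$-, $\RR$- and $\J$-trivial semigroups are aperiodic.

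Finally, we recall two structure theorems \cite[Theorems 3.3.1 and 4.2.1]{How95}. Up to isomorphism, the {\em completely simple} semigroups are the Rees matrix semigroups $M(G;I,\Lambda;P)$. Here $G$ is a group, $P$ is a $\Lambda\times I$ matrix over $G$, and the set $I\times G\times\Lambda$ carries the product
$$(i,g,\lambda)(j,h,\mu)=(i,gP_{\lambda j}h,\mu).$$
The {\em Clifford} semigroups are the regular semigroups with central idempotents. Equivalently, they are the strong semilattices of groups $\bigsqcup_{e\in E}G_e$. Here $E$ is a semilattice, there are compatible homomorphisms $\phi_{e',e}:G_{e'}\to G_e$ for $e'\ge e$, and elements of $G_{e_1}$ and $G_{e_2}$ are multiplied by first mapping them to $G_{e_1\wedge e_2}$.

\section{LEF and semigroup properties}

We start with (A). The completely simple case is argued as in \cite{K25}. In the Clifford case, the classical subdirect decomposition into groups with zero saves us from constructing a semilattice of approximations.

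\begin{proposition}
For a completely simple (respectively, Clifford) semigroup $T$ the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is LEF;
\item every subgroup of $T$ is locally embeddable into finite groups;
\item $T$ is locally embeddable into finite completely simple (respectively, Clifford) semigroups.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (iii) implies (i). That (i) implies (ii) is known from \cite{K23}: enlarge a finite subset $H$ of a subgroup so that it contains the identity $e$ and is closed under inverses. For any approximating pair $(F,f)$, the set $Hf$ then lies in the group of units of $(ef)F(ef)$.

Assume (ii), and let $H\subseteq T$ be finite and non-empty.

Suppose that $T=M(G;I,\Lambda;P)$, so that $G$ is isomorphic to a subgroup of $T$. Choose finite sets $J,X,\Sigma$ such that $H\subseteq J\times X\times\Sigma$ and $P_{\lambda j}\in X$ for all $\lambda\in\Sigma$, $j\in J$. Let $(F,f)$ be an approximating pair for $X\cup X^2\cup X^3$ with $F$ a group. For $g,h\in X$ we have $(gP_{\lambda j}h)f=(gf)(P_{\lambda j}f)(hf)$. Hence $M(F;J,\Sigma;(P_{\lambda j}f))$ and the map $(i,g,\lambda)\mapsto(i,gf,\lambda)$ form an approximating pair for $H$.

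Suppose that $T=\bigsqcup_{e\in E}G_e$ is Clifford, and let $G_e^0$ be $G_e$ with a zero adjoined. Define a homomorphism $\theta_e:T\to G_e^0$ to be $\phi_{e',e}$ on $G_{e'}$ if $e'\ge e$, and zero on the other $G_{e'}$. If $s\in G_e$ and $t\in G_{e'}$ agree under both $\theta_e$ and $\theta_{e'}$, then $e=e'$ and $s=t$. So finitely many of the $\theta_e$ separate the elements of $H$. For each of these, take an approximating pair $(F_e,f_e)$ for $H\theta_e\setminus\{0\}$ with $F_e$ a group, and put $0f_e=0$. The finite Clifford semigroup $\prod_e F_e^0$ and the map $s\mapsto(s\theta_ef_e)_e$ form an approximating pair for $H$.
\end{proof}

The next lemma serves both of our examples. Let $A$ be an alphabet and $x\notin A$. Every word over $A\cup\{x\}$ is uniquely of the form $m_0xm_1\cdots xm_n$ with $n\ge0$ and $m_i\in A^*$. We call $m_0$ its {\em first block}, $m_n$ its {\em last block}, and the remaining $m_i$ its {\em inner blocks}. A {\em weight} assigns a positive integer to each letter of $A$, and is extended additively to $A^*$.

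\begin{lemma}\label{lem_weights}
Let $\alpha$ and $\omega$ be weights. Let $T$ be presented on $A\cup\{x\}$ by relations of the following types, where $u,v\in A^+$:
\begin{itemize}
\item $u=v$, with $\alpha(u)=\alpha(v)$ and $\omega(u)=\omega(v)$;
\item $ux=vx$, with $\alpha(u)=\alpha(v)$;
\item $xu=xv$, with $\omega(u)=\omega(v)$.
\end{itemize}
Then words that are equal in $T$ have the same number of letters $x$, the same $\alpha$-weight of the first block and the same $\omega$-weight of the last block. Moreover, $T$ is strongly $\J$-trivial.
\end{lemma}
\begin{proof}
Applying a relation keeps the letters $x$ and changes a single block. The first type preserves both weights of that block. The second type preserves its $\alpha$-weight and cannot act on the last block. The third type preserves its $\omega$-weight and cannot act on the first block. This proves the first assertion.

Now let $lwr=w$ in $T$, where $l$ and $r$ are possibly empty words. Counting letters $x$ gives $l,r\in A^*$. If $m$ is the first block of $w$, then the first block of $lwr$ begins with $lm$. So $\alpha(l)+\alpha(m)\le\alpha(m)$, and $l$ is empty. The same argument with $\omega$ and the last block shows that $r$ is empty.
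\end{proof}

Statement (B) follows from the next three propositions, which concern the semigroup
$$Q=Sg\langle a,b,x\mid ab=ba,\ bx=ax,\ xb=xa^3\rangle.$$
For $n\ge1$ we have in $Q$
\begin{equation}\label{eq_Q}
xa^nx=xa^{n-1}bx=xba^{n-1}x=xa^{n+2}x.
\end{equation}

\begin{proposition}
The semigroup $Q$ is strongly $\J$-trivial.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem_weights} with $\alpha(a)=\alpha(b)=\omega(a)=1$ and $\omega(b)=3$.
\end{proof}

\begin{proposition}
The semigroup $Q$ is not locally embeddable into finite aperiodic semigroups. In particular, it is not locally embeddable into finite $\J$-, $\L$- or $\RR$-trivial semigroups.
\end{proposition}
\begin{proof}
The relations preserve the parity of the length of a word, so $xax\ne xa^2x$ in $Q$. By \eqref{eq_Q}, these elements equal $xa^{2n+1}x$ and $xa^{2n+2}x$, respectively, for every $n\ge0$. Taking $n$ large, we see that every homomorphism into a finite aperiodic semigroup identifies them. Now apply Lemma \ref{lem_fp}.
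\end{proof}

\begin{proposition}
The semigroup $Q$ is residually finite and LEF.
\end{proposition}
\begin{proof}
Let $U$ be a finite set of non-empty words. It suffices to find a homomorphism from $Q$ to a finite semigroup which is injective on the elements represented by $U$. Choose $N$ greater than the three invariants of Lemma \ref{lem_weights} for every word in $U$. Let $Q'$ be obtained from $Q$ by adding the relations
$$a^{N+2}=a^N,\qquad b^{N+2}=b^N.$$

We claim that a word equal in $Q'$ to some $u\in U$ is already equal to $u$ in $Q$. By induction on the length of a derivation, it is enough to consider one application of a new relation to a word $w$ equal to $u$ in $Q$. By Lemma \ref{lem_weights}, the first and last blocks of $w$ have length less than $N$. So the relation acts on an inner block $m$. Moving each $b$ to the right end of the block and using $bx=ax$ gives $xmx=xa^{|m|}x$ in $Q$. By \eqref{eq_Q}, for non-empty $m$ this element depends only on the parity of $|m|$. The new relations keep $m$ non-empty and preserve this parity, which proves the claim.

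The elements of $Q'$ with at least $N$ letters $x$ form an ideal $I$, and no word in $U$ represents an element of $I$. The Rees quotient $Q'/I$ is finite, since in $Q'$ each block can be written as $a^ib^j$ with $i,j\le N+1$. By the claim, $Q\to Q'/I$ is the required homomorphism.
\end{proof}

\section{LWF semigroups}

For (C) we replace the exponent $3$ by $2$, and split $a$ into two factors that commute with $a$ and $b$. Put $A=\{a,b,p,q\}$ and
\begin{align*}
S=Sg\langle a,b,p,q,x\mid{}& ab=ba,\ bx=ax,\ xb=xa^2,\ pq=a,\\
& ap=pa,\ aq=qa,\ bp=pb,\ bq=qb\rangle.
\end{align*}
Since $a$ and $b$ commute with all of $A$, for every $w\in A^*$ we have in $S$
\begin{equation}\label{eq_S}
xawx=xwax=xwbx=xbwx=xa^2wx.
\end{equation}

\begin{proposition}\label{prop_Sj}
The semigroup $S$ is strongly $\J$-trivial.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem_weights}, giving $p$ and $q$ weight $1$ under both $\alpha$ and $\omega$, and setting $\alpha(a)=\alpha(b)=\omega(a)=2$ and $\omega(b)=4$.
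\end{proof}

The next proof is the classical argument that $pq=1$ forces $qp=1$ in a finite monoid, carried out between two letters $x$.

\begin{proposition}\label{prop_Snonlef}
The semigroup $S$ is not LEF.
\end{proposition}
\begin{proof}
Let $a,b,x$ act on the right on $\{0,1,2,\ldots\}$ as the identity, $p$ as $n\mapsto n+1$, and $q$ as $n\mapsto\max(n-1,0)$. All relations of $S$ hold for this action. The word $xax$ fixes $0$, whereas $xaqpx$ sends $0$ to $1$. Thus $xaqpx\ne xax$ in $S$. By Lemma \ref{lem_fp}, it suffices to show that every homomorphism $\phi$ from $S$ to a finite semigroup identifies these two elements.

For $w\in A^*$ write $[w]=(xawx)\phi$. For $u,v\in A^*$, the relation $pq=a$ and \eqref{eq_S} give
$$[upqv]=(xa^2uvx)\phi=[uv].$$
By finiteness, $(p\phi)^{n+r}=(p\phi)^n$ for some $n,r\ge1$. Hence for every $v\in A^*$
$$[p^rv]=[p^{r+n}q^nv]=[p^nq^nv]=[v].$$
Writing $1$ for the empty word, we conclude that
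$$[qp]=[p^rqp]=[p^{r-1}p]=[p^r]=[1],$$
that is, $(xaqpx)\phi=(xax)\phi$.
\end{proof}

It remains to wrap $S$, and for this the presentation is no longer needed. The following is a general and direct form of the argument given in \cite[Section 3]{K25} for one of the examples there.

\begin{proposition}\label{prop_lwf}
Every strongly $\J$-trivial semigroup $T$ is LWF.
\end{proposition}
\begin{proof}
Let $H\subseteq T$ be finite and non-empty. The powers of an element of $T$ are pairwise distinct, so we can fix $z\in T\setminus H$. For $s\in T$, let $h(s)$ be the number of proper factors of $s$ that lie in $H$. Suppose that $s,t\in H$. Every proper factor of $s$ is a proper factor of $st$. In addition, $s$ is a proper factor of $st$ but not of $s$. So $h(st)>h(s)$, and similarly $h(st)>h(t)$. Therefore
\begin{equation}\label{eq_h}
2^{h(s)}+2^{h(t)}\le2^{h(st)}\le 2^{|H|}\qquad\text{for all }s,t\in H.
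\end{equation}

Regard $H$ as an alphabet, and let $\overline w\in T$ be the product of the letters of $w\in H^+$. Let $D$ be the finite Rees quotient of $H^+$ by the ideal of words of length greater than $2^{|H|}$. Define $d:D\to T$ by
$$wd=\begin{cases}\overline w,&\text{if $w$ is non-zero and }|w|\le2^{h(\overline w)},\\ z,&\text{otherwise.}\end{cases}$$
Every letter is sent to itself, so $H\subseteq Dd$. Suppose that $ud=s$ and $vd=t$ lie in $H$. As $z\notin H$, both $u$ and $v$ fall under the first case. By \eqref{eq_h},
$$|uv|\le2^{h(s)}+2^{h(t)}\le2^{h(st)}\le2^{|H|}.$$
So $uv$ also falls under the first case, and $(uv)d=st=(ud)(vd)$.
\end{proof}

By Propositions \ref{prop_Sj}, \ref{prop_Snonlef} and \ref{prop_lwf}, the finitely presented semigroup $S$ is strongly $\J$-trivial, LWF and not LEF. This proves (C).

\end{document}
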